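\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage{enumitem}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{adef}{Definition}
\numberwithin{equation}{section}

\newcommand{\alg}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Constant-delay enumeration using a listing algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An algorithm that lists the $t$ answers to a query in time $O(f+t)$ may stay silent for most of this time, whereas an enumeration algorithm with constant delay must produce answers steadily. We show that the second task is no harder than the first whenever every answer has a witness of bounded size. Under mild regularity conditions on $f$, any such listing algorithm yields a randomised algorithm which is always correct and, with high probability, has preprocessing time $O(f)$ and constant delay. This covers all unions of conjunctive queries, with self-joins and projections, and all uncoloured subgraph problems, and it extends to randomised listing algorithms. Randomness is necessary: the best overhead of a deterministic black-box reduction is $O(\log\log n)$ and $\Omega(\log\log n/\log\log\log n)$. For coloured problems we also lower the deterministic preprocessing overhead from $\log^2 n$ to $\log n$, with no overhead in the delay. These results answer three questions of Bringmann, Fischer and Wang.
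\end{abstract}

\section{Introduction}

Many problems about graphs and databases ask for all occurrences of a small pattern in a large input. There are two usual ways to assess an algorithm for such a problem. For a \emph{listing} algorithm we bound the total running time in terms of the input size and the number $t$ of answers. For an \emph{enumeration} algorithm we bound the length of a preprocessing phase, and then the \emph{delay} between consecutive answers. Linear preprocessing with constant delay has been the benchmark in database theory since the work of Bagan, Durand and Grandjean \cite{BDG}. It clearly implies listing in time linear in the input and the output. This paper is about the converse.

Conversions from listing to enumeration have long been known for backtracking algorithms of a particular form \cite{Uno,CS21}. The first reduction that assumes nothing about the listing algorithm is due to Bringmann, Fischer and Wang \cite{BFW}. For coloured subgraph problems with projections (that is, conjunctive queries without self-joins) on $n$ vertices and $m$ edges, they turn listing time $O(f+tg)$ into preprocessing time $O((f+g+n+m)\log^2 n)$ and delay $O(g)$. More generally, their method applies to problems whose set of answers can be split recursively into two disjoint parts, and for recursion depth $d$ it multiplies the preprocessing time by $O(d^{2-\beta})$ and the delay by $O(d^{\beta})$. They leave open whether these overheads can be reduced, perhaps even to $O(d)$ and $O(1)$; whether there is a reduction for uncoloured problems; and how to treat randomised algorithms \cite[Section 8.8]{BFW}.

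The difficulty with uncoloured problems, and with self-joins, is that the answers cannot be split in this way. Restricting the range of a single variable produces a different query, which may be much harder \cite{CSeg}. All we can do is to delete part of the input. The resulting instances overlap, so the listing algorithm may spend its time finding the same answers again.

We work in the following setting, in which $k$ is a constant. A \emph{database} consists of a universe $U$ of $n$ elements, each of which may carry $O(1)$ words of data, and a constant number of relations of arity at most $k$. Its \emph{size} $m$ is the total number of elements and tuples. For $X\subseteq U$, we write $\|X\|$ for the size of the database induced by $X$, and $Q(X)\subseteq X^r$ for the set of answers to a query $Q$ on that database; here $1\le r\le k$ is the arity of $Q$. We call $Q$ a \emph{$k$-witness query} if we always have
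\begin{equation}\label{eq:witness}
Q(X)=\bigcup_{W\subseteq X,\ |W|\le k}Q(W).
\end{equation}
Every existential first-order query has this property for some $k$. This includes all unions of conjunctive queries, and the problems of finding copies or induced copies of a fixed graph, with or without colours and projections.

Our only access to a listing algorithm $\alg$ is through the following operation.

\medskip
\noindent\textbf{LIST($X$, $\theta$)}\\
\textit{Input:} $X\subseteq U$ and a time limit $\theta$.\\
\textit{Output:} $Q(X)$ if $\alg$ halts within $\theta$ steps on the database induced by $X$; ``timeout'' otherwise.
\medskip

\noindent
We allow general bounds $T(n,m,t)$ on the running time of $\alg$.

\begin{adef}
A function $T:\mathbb{R}_{\ge0}^3\to\mathbb{R}_{\ge0}$ is \emph{regular} if, for all vectors $x$ and $y$,
$$T(x)\ge x_1+x_2+x_3,\qquad T(x)+T(y)\le T(x+y),\qquad T(2x)=O(T(x)).$$
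\end{adef}

\noindent
By H\"older's inequality, we obtain a regular function by adding to $n+m+t$ any terms $n^am^bt^c\log^e(n+2)$ with nonnegative exponents and $a+b+c\ge1$. Our main result is that the first $i$ answers can be obtained as quickly as if there were no others.

\begin{thm}\label{thm:main}
Let $Q$ be a $k$-witness query which has a deterministic listing algorithm with regular time bound $T$. There is a randomised algorithm which always outputs every answer exactly once and which, for any constant $c$, has the following property with probability at least $1-n^{-c}$: for all $i$, it outputs the $i$th answer within
$$O\bigl(T(n,m,i+\log^{k+2}n)\bigr)$$
steps, and it halts within this bound for $i=t$.

If $T=f(n,m)+t\cdot g(n,m)$, where $f$ and $g$ are computable in time $O(f)$, then with the same probability we achieve preprocessing time $O(f+g\log^{k+2}n)$ and delay $O(g)$.
\end{thm}

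In particular, listing in time $O(m+t)$ gives linear preprocessing and constant delay. The same method works when the listing algorithm is itself randomised.

\begin{thm}\label{thm:random}
Let $Q$ be a $k$-witness query, let $T$ be regular, and fix $\epsilon\in(0,1)$ and $c,\gamma>0$.
\begin{enumerate}[label=(\roman*)]
\item If $Q$ has a listing algorithm which is always correct and has expected running time at most $T$, then it has one which is always correct and outputs its $i$th answer in expected time $O(T(n,m,i+n^\epsilon))$.
\item If $Q$ has a listing algorithm which errs or exceeds time $T$ with probability at most $\min\{1/3,n^{-\gamma}\}$, then it has one which, with probability at least $1-n^{-c}$, is correct and for all $i$ outputs its $i$th answer in time $O(T(n,m,i+n^\epsilon))$.
\end{enumerate}
In both cases the bound for $i=t$ also applies to the halting time.
\end{thm}

Without randomness a small overhead is unavoidable, and we determine it up to a factor of $\log\log\log n$.

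\begin{thm}\label{thm:det}
\begin{enumerate}[label=(\roman*)]
\item In the setting of Theorem \ref{thm:main}, suppose that $T$ can be evaluated in constant time. Then a deterministic algorithm outputs the $i$th answer within $O(T(n,m,i+\log^2n)\cdot\log\log n)$ steps for all $i$, and halts within this bound for $i=t$.
\item For every integer $b\ge4$ there is a $k$ with the following property. For every deterministic black-box reduction and all large $n$, there are a $k$-witness query on $n$ elements with listing time $O(n^4+t)$, and an index $i$ with $n^b\le i\le t$, such that the reduction takes $\Omega(i\log\log n/\log\log\log n)$ steps to output $i$ answers.
\end{enumerate}
\end{thm}

Finally, for problems whose answers can be split, we obtain deterministically the overheads $O(d)$ and $O(1)$ asked for in \cite{BFW}. The precise definition is given in Section \ref{sec:split}.

\begin{thm}\label{thm:split}
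A splittable problem of depth $d\ge1$ with listing time $f+tg$, where $f\ge g$, can be enumerated deterministically with preprocessing time $O(df)$ and delay $O(g)$.
\end{thm}

Running a listing algorithm with a time limit, and recursing when it fails to finish, is the basic step of \cite{BFW}. Recursing into random induced subinstances which together retain the witnesses is a technique used by Meeks \cite{Meeks} to enumerate with a decision oracle; discarding large parts of the universe is also the basis of the witness extraction of Bj\"orklund, Kaski and Kowalik \cite{BKK}. The new ingredient in Theorem \ref{thm:main} is the choice of time limit: each subinstance is allowed as much time as has already been spent on its parent. With this rule, the cost of a whole subtree of the recursion is bounded by the cost of a single path, along which random deletion makes the instances shrink geometrically.

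Section \ref{sec:background} describes the model, and Section \ref{sec:need} shows why we assume small witnesses. We prove Theorem \ref{thm:main} in Section \ref{sec:algorithm}, Theorem \ref{thm:random} in Section \ref{sec:random}, and Theorems \ref{thm:det} and \ref{thm:split} in Section \ref{sec:det}. Consequences for queries and subgraphs are collected in Section \ref{sec:appl}.

\section{Listing, enumeration and delay}
\label{sec:background}

We use a RAM with words of $O(\log n)$ bits. The query is fixed, so constants may depend on $k$, on the number of relations and on $T$. As in \cite{CK,CSeg}, an enumeration algorithm may store the answers it has produced. The delay also bounds the time between the last answer and termination. We assume that the input has $n\ge2$ elements.

An induced database can be built from any database containing it in linear time; we number its elements consecutively and keep a table of their original names. Simulating $\alg$ with a step counter, and undoing its writes afterwards, costs a constant factor. The empty set has no answers, and we regard a run on it as halting at once.

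For a set $F$ of tuples, $F[X]$ denotes the tuples of $F$ all of whose entries lie in $X$. By \eqref{eq:witness}, $Q(Y)\subseteq Q(X)[Y]$ whenever $Y\subseteq X$. We compare vectors coordinatewise and put $\one=(1,1,1)$. A regular function is nondecreasing, and
\begin{equation}\label{eq:sum}
\sum_j x_j=O(x)\quad\text{implies}\quad\sum_jT(x_j)=O(T(x)).
\end{equation}

Our algorithms will \emph{report} answers in bursts, and possibly more than once. Both defects are removed by the following standard lemma (see \cite{CS19} and the Cheater's Lemma of \cite{CK}).

\begin{lma}\label{lma:buffer}
\begin{enumerate}[label=(\alph*)]
\item Suppose an algorithm reports its $i$th distinct answer at time $S_i$ and halts at time $S$. It can be modified to output each answer once, the $i$th by time $O(n+S_i)$, and to halt by time $O(n+S)$.
\item Suppose an algorithm without repetitions outputs its $i$th answer by time $P+ig$ and halts by time $P+tg$, where $P$ and $g$ are known. It can be modified to have preprocessing time $O(P)$ and delay $O(g)$.
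\end{enumerate}
\end{lma}
\begin{proof}
For (a), pause after $n,2n,4n,\ldots$ steps and at termination. At each pause, radix sort all reports so far and output the answers that are new. A pause after $\tau$ steps costs $O(n+\tau)$.

For (b), send the outputs to a queue. Run $P$ steps as preprocessing, and then release one answer from the queue after every $g$ further steps. The queue is nonempty each time, until all answers have been released. If the assumed time bounds fail on some run, we simply wait for the next answer, so correctness is never affected.
\end{proof}

\section{The need for small witnesses}
\label{sec:need}

Some assumption on the query is needed, since a large output can pay for a computation that must be completed before any answer is known.

\begin{prop}
For every first-order sentence $\varphi$ there is a first-order query which can be listed in time $O(m+t)$, and any one of whose answers reveals whether $\varphi$ holds.
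\end{prop}
\begin{proof}
Choose $p$ so that $\varphi$ can be decided in time $O(m+n^p)$. Consider the query $(x=y)\leftrightarrow\varphi$ with free variables $x,y,z_1,\ldots,z_p$. It has at least $n^p$ answers, so we have time to decide $\varphi$ and then write them down. The first two entries of an answer agree if and only if $\varphi$ holds.
\end{proof}

An extension of Theorem \ref{thm:main} to all first-order queries would therefore give a randomised linear-time algorithm for every first-order property, including the existence of a clique of any fixed size.

\section{The randomised reduction}
\label{sec:algorithm}

In this section we prove Theorem \ref{thm:main}. Let $q$ be the least power of two greater than $k$, put $\rho=1-1/(2q)$, and let $L=O(\log n)$ be the least integer with $\rho^Ln^k\le1$. The reduction is the call \textbf{EXPLORE}$(U,0)$ of Algorithm \ref{alg:explore}.

The \emph{work} of a call on $X$ is defined as $\|X\|$, charged when the call begins, plus the number of steps of $\alg$ that it simulates, plus the work of its recursive calls. At any moment, the time used is at most a constant times the work done. The procedure does not need to know $T$.

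\begin{algorithm}[ht]
\eIf{$j=L$}{
  Run $\alg$ on $X$ to completion and report $Q(X)$\;
}{
  Give each element of $X$ an independent uniform colour from $\{1,\ldots,q\}$\;
  \For{$b=1,\ldots,q$}{
    Let $X_b$ be the set of elements of $X$ whose colour is not $b$\;
    Let $E$ be the work done so far by this call\;
    \eIf{$\mathbf{LIST}(X_b,E)$ times out}{
      $\mathbf{EXPLORE}(X_b,j+1)$\;
    }{
      Report $Q(X_b)$\;
    }
  }
}
\caption{The procedure \textbf{EXPLORE}$(X,j)$.}
\label{alg:explore}
\end{algorithm}

\subsection{Correctness of the reduction}

\begin{lma}\label{lma:correct}
The call $\mathbf{EXPLORE}(X,j)$ terminates, and the set of tuples it reports is $Q(X)$.
\end{lma}
\begin{proof}
A set of at most $k$ elements misses one of the $q>k$ colours. Hence \eqref{eq:witness} gives $Q(X)=Q(X_1)\cup\cdots\cup Q(X_q)$, and the claim follows by induction on $L-j$.
\end{proof}

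\subsection{Running time}

We first show that deleting a colour destroys a constant fraction of any large set of tuples, however the tuples overlap.

\begin{lma}\label{lma:decay}
Let $F\subseteq X^r$ with $r\le k$, let $\lambda$ be a positive integer, and colour $X$ as in Algorithm \ref{alg:explore}. With probability at least $1-qn^ke^{-\lambda/(8q)}$, we have $|F[X_b]|\le\rho|F|+\lambda^k$ for every $b$.
\end{lma}
\begin{proof}
We arrange the tuples into disjoint groups. While more than $\lambda^k$ tuples are ungrouped, some coordinate takes more than $\lambda$ values on them, and we form a group of $\lambda$ tuples with distinct entries in this coordinate. The number of these entries that receive colour $b$ is binomial with mean $\lambda/q$. By the Chernoff bound, it is less than $\lambda/(2q)$ with probability at most $e^{-\lambda/(8q)}$. Otherwise at most $\rho\lambda$ tuples of the group lie in $F[X_b]$. Now take a union bound over groups and colours.
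\end{proof}

For the analysis, we choose the colourings in advance at all internal nodes of the complete ordered $q$-ary tree of depth $L$, whether or not they are visited. Each node $v$ then has a set $X_v$ and a \emph{profile}
$$\pi(v)=\bigl(|X_v|,\ \|X_v\|,\ |Q(X_v)|\bigr).$$
Let $K_v$ be the set of answers in $Q(X_v)$ that also belong to $Q(X_u)$ for some earlier sibling $u$ of $v$ or of an ancestor of $v$. These are the answers that are already known when we arrive at $v$.

Both $X_v$ and $K_v$ are determined by the colourings at the proper ancestors of $v$. We may therefore apply Lemma \ref{lma:decay}, for the colouring at $v$, to the set $X_v$, to each relation induced on it, to $Q(X_v)$ and to $K_v$. The tree has $n^{O(1)}$ nodes. So for a suitable $\lambda=O(\log n)$, with probability at least $1-n^{-c}$, every node $v$ and child $u$ of $v$ satisfy
\begin{equation}\label{eq:good}
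\pi(u)\le\rho\,\pi(v)+O(\lambda^k)\one\qquad\text{and}\qquad|K_v[X_u]|\le\rho|K_v|+\lambda^k.
\end{equation}
In this case we call the tree \emph{good}. In a good tree, a node $w$ at distance $d$ below $v$ has
\begin{equation}\label{eq:down}
\pi(w)\le\rho^d\pi(v)+O(\lambda^k)\one.
\end{equation}
In particular every leaf has profile $O(\lambda^k)\one$.

Let $a(v)$ be the number of steps that $\alg$ would take on $X_v$, and let $R(v)$ be the work that a call at $v$ would do. The time limits used in a call depend only on what happens inside it, so $R(v)$ is well defined for every node. With Section \ref{sec:random} in mind, we fix any $\nu\ge\lambda^k$ and assume only that
\begin{equation}\label{eq:runtime}
a(v)=O\bigl(T(\pi(v)+\nu\one)\bigr)\quad\text{for every node }v.
\end{equation}

\begin{lma}\label{lma:complete}
If the tree is good and \eqref{eq:runtime} holds, then $R(v)=O(T(\pi(v)+L\nu\one))$ for every $v$.
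\end{lma}
\begin{proof}
Suppose that the call at $v$ makes a recursive call, and let $u^*$ be the last child for which it does so. Let $E$ be the work done before the attempt to list $X_{u^*}$; this includes all earlier recursive calls. The attempt timed out, so $E<a(u^*)$. The attempt itself cost $E$, and all later attempts succeeded. Hence
$$R(v)\le2\sum_{u\text{ child of }v}a(u)+R(u^*).$$
If there is no recursive call, then $R(v)$ is at most $\|X_v\|$ plus the cost of running $\alg$ on $v$ or on each of its children. By iterating, we find a downward path $P$ starting at $v$ such that
\begin{equation}\label{eq:path}
R(v)\le2\sum_{w\in P}\Bigl(\|X_w\|+a(w)+\sum_{u\text{ child of }w}a(u)\Bigr).
\end{equation}
The term for $w$ is $O(T(\pi(w)+\nu\one))$. By \eqref{eq:down}, the vectors $\pi(w)+\nu\one$ for $w\in P$ sum to $O(\pi(v)+L\nu\one)$. The result follows from \eqref{eq:sum}.
\end{proof}

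It remains to account for the calls that have not finished. The danger is that each of them has paid for the same answers, and the next lemma excludes this.

Consider a path $v_0,\ldots,v_J$ down from the root. For $j<J$, let $C_j$ be the set of children of $v_j$ that precede $v_{j+1}$, and let $C_J$ be any set of children of $v_J$. Put
$$N_j=\bigcup_{u\in C_j}Q(X_u)\qquad\text{and}\qquad x_j=\bigl(|X_{v_j}|,\ \|X_{v_j}\|,\ |N_j|\bigr).$$
Note that $\pi(u)\le x_j$ for all $u\in C_j$.

\begin{lma}\label{lma:overlap}
If the tree is good and $|N_0\cup\cdots\cup N_J|\le z$, then $\sum_jx_j=O((n,m,z)+L\lambda^k\one)$.
\end{lma}
\begin{proof}
For the first two coordinates this follows from \eqref{eq:down}. For the third, let $M_j=N_j\setminus(N_0\cup\cdots\cup N_{j-1})$, so that $\sum_j|M_j|\le z$. By definition, $K_{v_j}=Q(X_{v_j})\cap(N_0\cup\cdots\cup N_{j-1})$. Therefore
$$N_j\subseteq K_{v_j}\cup M_j\qquad\text{and}\qquad K_{v_{j+1}}\subseteq K_{v_j}[X_{v_{j+1}}]\cup M_j.$$
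The second inclusion and \eqref{eq:good} give $|K_{v_{j+1}}|\le\rho|K_{v_j}|+\lambda^k+|M_j|$. As $K_{v_0}$ is empty, summing over $j$ yields $(1-\rho)\sum_j|K_{v_j}|\le L\lambda^k+z$. The first inclusion completes the proof.
\end{proof}

\begin{lma}\label{lma:anytime}
Suppose the tree is good and \eqref{eq:runtime} holds. At any moment at which $z$ distinct answers have been reported, the work done is $O(T((n,m,z)+L^2\nu\one))$.
\end{lma}
\begin{proof}
Let $v_0,\ldots,v_J$ be the active calls, and let $C_j$ consist of the children of $v_j$ whose iteration of the loop is complete. By Lemma \ref{lma:correct}, all of $N_0\cup\cdots\cup N_J$ has been reported.

A completed iteration for a child $u$ costs at most $a(u)+R(u)$. The attempt in the current iteration of a call costs no more than the work which that call did before it. So the total work is at most
\begin{equation}\label{eq:active}
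2\sum_{j=0}^J\Bigl(\|X_{v_j}\|+\sum_{u\in C_j}\bigl(a(u)+R(u)\bigr)\Bigr),\qquad\text{plus $a(v_J)$ if $v_J$ is a leaf.}
\end{equation}
A leaf contributes $O(T(\nu\one))$. By Lemma \ref{lma:complete}, the $j$th term of the sum is $O(T(x_j+L\nu\one))$. Now apply Lemma \ref{lma:overlap} and \eqref{eq:sum}.
\end{proof}

For a deterministic listing algorithm, \eqref{eq:runtime} holds with $\nu=\lambda^k$. Then $L^2\nu=O(\log^{k+2}n)=O(n)$, and the bound in Lemma \ref{lma:anytime} is $O(T(n,m,z+\log^{k+2}n))$. Theorem \ref{thm:main} now follows from Lemmas \ref{lma:correct} and \ref{lma:buffer}.

\section{Using a randomised listing algorithm}
\label{sec:random}

We now prove Theorem \ref{thm:random}. We keep Algorithm \ref{alg:explore}, but replace each run of $\alg$ by $p$ independent runs in lockstep. For the analysis, the random bits for the runs at each node are fixed in advance, independently of the colourings. Repetitions are removed by Lemma \ref{lma:buffer}(a) as before.

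\begin{proof}[Proof of Theorem \ref{thm:random}(i)]
We stop as soon as one of the $p$ runs halts. Choose the constant $p\ge2$ so that $\sigma=q^{2/p}$ satisfies $\sigma\rho<1$ and $\sigma^L\le n^{\epsilon/2}$.

For any colourings the expected work is bounded by a fixed polynomial in $n$, since each node is listed at most twice. By taking $c$ large in the definition of a good tree, we may ignore the trees that are not good. So fix a good tree.

By Markov's inequality, $a(v)=O(\xi_vT(\pi(v)))$ for a random variable $\xi_v\ge1$ with $\mathbb{P}[\xi_v>y]\le y^{-p}$. Thus $\mathbb{E}[\xi_v^{p/2}]\le2$, and by Jensen's inequality the maximum of any $M$ of these variables has expectation at most $(2M)^{2/p}$. For the nodes at distance at most $d+1$ below $v$, this is $O(\sigma^d)$. Inequality \eqref{eq:path} holds for arbitrary running times, so together with \eqref{eq:down} it gives
$$\mathbb{E}[a(v)+R(v)]=O\Bigl(\sum_{d=0}^L\lceil\sigma^d\rceil\,T\bigl(\rho^d\pi(v)+\lambda^k\one\bigr)\Bigr)=O\bigl(T(\pi(v)+Ln^{\epsilon/2}\lambda^k\one)\bigr).$$
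The last step uses \eqref{eq:sum}, with the $d$th vector repeated $\lceil\sigma^d\rceil$ times. At the root, this bounds the expected halting time.

Now fix $i\le t$. Let $v_0,\ldots,v_L$ be the path to the first leaf which, together with the leaves before it, has at least $i$ distinct answers. This path depends only on the colourings, and its sets $N_j$ contain fewer than $i$ answers in all. The algorithm follows the path until it succeeds in listing one of the sets $X_{v_j}$, and has then reported at least $i$ answers. Its work up to this point is at most the value of \eqref{eq:active} for the whole path. Taking expectations, and applying Lemma \ref{lma:overlap} and \eqref{eq:sum}, we obtain the bound $O(T((n,m,i)+L^2n^{\epsilon/2}\lambda^k\one))=O(T(n,m,i+n^\epsilon))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}(ii)]
This time we stop when more than half of the runs have halted with the same set of tuples, comparing lists by radix sort. If more than half of the runs at $v$ are correct and finish on time, we obtain $Q(X_v)$ in time $O(p^2T(\pi(v)))$.

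We need this to fail with probability at most $n^{-c'}$, where $c'$ is large enough for a union bound over the tree. If $|X_v|\ge n^{\epsilon/(2k)}$, the failure probability is at most $2^pn^{-\gamma\epsilon p/(4k)}$, so a constant $p$ suffices. For smaller sets, $p=O(\log n)$ suffices by the Chernoff bound, and we have $p^2T(\pi(v))\le T(p^2\pi(v))$ with $p^2\pi(v)=O(n^{\epsilon/2}\log^2n)\one$.

Hence, with the required probability, the tree is good, all lists are correct, and \eqref{eq:runtime} holds with $\nu=\lambda^k+n^{\epsilon/2}\log^2n$. Lemmas \ref{lma:correct} and \ref{lma:anytime} complete the proof.
\end{proof}

\section{Deterministic reductions}
\label{sec:det}

A deterministic algorithm can thin out the tuples that it has seen, but not the answers that it has yet to find. In this section we determine what this costs.

\subsection{An upper bound}

\begin{lma}\label{lma:detsplit}
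Let $F_1,\ldots,F_p$ be a constant number of relations on $X$, of arity at most $k$. In time $O(|X|+\sum_i|F_i|)$ we can find $O(1)$ subsets of $X$ such that every set of at most $k$ elements lies in one of them, and each subset $Y$ satisfies $|F_i[Y]|\le|F_i|/16+O(1)$ for all $i$.
\end{lma}
\begin{proof}
Put $\eta=1/(32pk)$. Call an element \emph{heavy} for $F_i$ if it occurs in more than $\eta|F_i|$ of its tuples; there are at most $k/\eta$ such elements. Let $w_i(x)$ be the fraction of tuples of $F_i$ that contain $x$, or $0$ if $x$ is heavy for $F_i$ or $F_i$ is empty. Give $x$ the weight $\sum_iw_i(x)\le p\eta$.

The total weight is at most $pk$, so we can greedily cut $X$ into at most $k/\eta+1$ blocks of weight at most $2p\eta$. Take all unions $Y$ of at most $k$ blocks; each has weight at most $1/16$. At most $(k/\eta)^k$ tuples of $F_i[Y]$ consist entirely of elements heavy for $F_i$, and at most $|F_i|\sum_{x\in Y}w_i(x)\le|F_i|/16$ do not.
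\end{proof}

\begin{lma}\label{lma:collect}
There is an $s_0=O(\log^2n)$ such that, for any $s\ge s_0$, we can deterministically find either all answers or at least $s$ of them in time $O(T(n,m,s)\log\log n)$.
\end{lma}
\begin{proof}
Let $\ell=\lceil\log_{16}m\rceil$ and $H=\lceil\log_2(\ell+1)\rceil$. Number the vertices of a complete binary tree of height $H$ in preorder, starting from $0$, and let $e_j$ be the depth of vertex $j$. Put $y_j=s4^{-e_j}$. Then $y_0=s$, $y_{j+1}\ge y_j/4$ and $e_j\le j$. We take $s_0$ to be a large constant times $4^H$, so that every $y_j$ exceeds any constant that we need.

To \emph{test} $Y$ at level $y$ means to call $\mathbf{LIST}(Y,T(|Y|,\|Y\|,y))$; a timeout implies $|Q(Y)|>y$. First test $U$ at level $s$. If there is no timeout, we are done.

Otherwise we maintain a set $Z$ of answers, initially empty, and a stack $U=X_0\supseteq X_1\supseteq\cdots$. The invariant is that, at the moment when $X_j$ is pushed,
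$$|Q(X_j)\setminus Z|>y_j\qquad\text{and}\qquad|Z[X_j]|\le y_j.$$
The entry $X_j$ is \emph{paid} once $y_j$ answers have been added to $Z$ since that moment. While $|Z|<s$, we repeat the following round.
\begin{enumerate}
\item Pop paid entries until the top entry $X_j$ is unpaid. Then $|Z[X_j]|\le2y_j$.
\item Apply Lemma \ref{lma:detsplit} to the set $X_j$, its relations and $Z[X_j]$. Each resulting set $Y$ has $|Z[Y]|\le y_j/8+O(1)\le y_{j+1}$. Test each $Y$ at level $2y_{j+1}$.
\item If some test times out, push one such $Y$ as $X_{j+1}$ and leave $Z$ unchanged; the invariant holds. Otherwise add all the listed answers to $Z$. Then $Q(X_j)\subseteq Z$, so $X_j$ is paid.
\end{enumerate}
We have $|X_j|\le n16^{-j}+O(1)$ and $\|X_j\|\le m16^{-j}+O(1)$. A set at position $\ell$ would have $O(1)$ answers, so none is ever pushed, and the levels used are all defined.

Every answer found while $X_j$ is on the stack lies in $X_j$. Hence $Z[X_j]$ consists of a list saved when $X_j$ was pushed, together with the answers added since. New answers are recognised by radix sorting them with $Z[X_j]$, after renumbering the elements of $X_j$.

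It follows that each round takes time $O(T(\alpha\cdot(n,m,s)))$, where $\alpha=4^{-e_{j+1}}$ if the round pushes $X_{j+1}$, and $\alpha=4^{-e_j}+\min\{1,z/s\}$ if it adds $z$ new answers at $X_j$. The second kind of round occurs at most once for each entry. So if $P_e$ is the number of pushes at positions of depth $e$, the values $\alpha$ sum to at most $2+2\sum_eP_e4^{-e}$.

We claim that $P_e\le4^{e+1}$. Clearly $P_0=1$. For $e\ge1$, consider two consecutive pushes at positions that are left children of depth $e$, and suppose there is no push of depth $e-1$ between them. If the first entry were still on the stack at the second push, then the parent of the second position would lie between the two positions in preorder, and would have been pushed in between. So the first entry was popped, and $Z$ gained at least $s4^{-e}$ answers between the two pushes. This happens at most $4^e$ times. The same argument applies to right children, giving $P_e\le2(P_{e-1}+4^e)$, and the claim follows.

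Thus the values $\alpha$ are at most $2$ and sum to $O(H)$. Divide the rounds into $O(H)$ groups, in each of which they sum to $O(1)$. By \eqref{eq:sum}, each group takes time $O(T(n,m,s))$.
\end{proof}

To prove Theorem \ref{thm:det}(i), apply Lemma \ref{lma:collect} with $s=s_0,s_1,\ldots$ until the first test succeeds. Here $s_{j+1}$ is obtained by doubling $s_j$ until $T(n,m,\cdot)$ has at least doubled. By regularity, successive values of $T(n,m,s_j)$ have ratio between $2$ and a constant. The time taken to find $i$ answers is therefore $O(T(n,m,i+s_0)\log\log n)$, and the first test succeeds once $s_j\ge t$. Lemma \ref{lma:buffer}(a) removes the repetitions.

\subsection{A lower bound}

A \emph{black-box reduction} must work for every $k$-witness query, and learns about the query only by running $\alg$ on subsets of the universe. Both of the reductions above are of this kind. We may assume that all runs are calls to \textbf{LIST}, since suspending and resuming a run can be simulated, up to a constant factor, by restarting it with doubled limits.

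To prove Theorem \ref{thm:det}(ii) we use a database with no relations, and a listing algorithm that reveals $Q(X)$ after $|X|^4+|Q(X)|$ steps. An adversary constructs $Q$ while replying to the calls. It may declare a timeout that is not yet justified, but then owes enough answers to justify it. Its aim is to repay many such debts with the same answers.

\paragraph{Parameters.}
Let $r=2b+6$ and $k=3r$. Take three disjoint sets of $\lfloor n/3\rfloor$ elements, and let $A_0$, $B_0$ and $C_0$ be their sets of $r$-tuples, each of size $N=\Theta(n^r)$. Every answer will be one of these tuples. Its \emph{witnesses} will be triples in $A_0\times B_0\times C_0$ that have it as a component, and it belongs to $Q(X)$ if $X$ contains all the elements of one of them. This guarantees \eqref{eq:witness}. Put
$$h=\Bigl\lfloor\frac{\log\log n}{12\log\log\log n}\Bigr\rfloor,\qquad\Lambda=h^3,\qquad\delta=\frac1{4\Lambda^2},\qquad K=2h^4.$$
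For large $n$ we have $(hK)^{h+1}\le\sqrt{\log n}$. Choose a multiple $s$ of $(hK)^h$ with $n^b\le s\le2n^b$, and let $\tau_e=s/(hK)^e$ for $0\le e\le h$. We follow the reduction for $hs$ steps, lowering the limit of any call that could run beyond this time.

\begin{lma}\label{lma:ballast}
Let $A$ be a set of at least $N/n$ tuples in $A_0$ or in $B_0$, and let $0<\mu\le s$. There is an $S\subseteq A$ with $|S|\le2\mu$ such that every $X\subseteq U$ satisfies
$$\mu|A[X]|/|A|\le2|S[X]|+16|X|^4/n.$$
\end{lma}
\begin{proof}
Put each tuple into $S$ independently with probability $\mu/|A|$. Then $|S|\le2\mu$ with probability at least $1/2$. If the left-hand side is at least $16n$, the inequality fails with probability at most $e^{-2n}$ by the Chernoff bound, and there are only $2^n$ sets $X$. If it is less than $16n$ and $|X|\ge\sqrt n$, the inequality always holds. If $0<|X|<\sqrt n$, the left-hand side is at most $sn^{r/2+1}/N=O(n^{-2})$, so it holds again.
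\end{proof}

\paragraph{The state of the adversary.}
The adversary maintains a \emph{core} $C\subseteq C_0$, initially $C_0$, which only shrinks. It also maintains a set of \emph{blocked} pairs in $A_0\times B_0$, initially empty. Every witness that it creates consists of an unblocked pair and a tuple of the current core.

In addition there is a collection of live \emph{tokens}. A token $v$ has a fixed \emph{value} $\theta_v\le hs$, a \emph{debt}, initially $\theta_v$, and a rectangle $A_v\times B_v$, which contains no blocked pair when $v$ is created. At the start there is only a \emph{root} token, with value $s$ and rectangle $A_0\times B_0$; it has no debt and never dies.

When a token $v$ is created, we apply Lemma \ref{lma:ballast} to $A_v$ and to $B_v$ with $\mu=\theta_v/h$. The chosen tuples become answers, called the \emph{ballast} of $v$. The witnesses of each are all the triples of $A_v\times B_v\times C$ that contain it. We will ensure that $A_v$ and $B_v$ contain no earlier answers, so that different tokens have disjoint ballast.

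To \emph{pay} $y$ means to turn $y$ tuples of $C$ into answers and remove them from $C$. Each receives one witness for every live token, using an unblocked pair in that token's rectangle. All debts fall by $y$, and tokens whose debt is no longer positive die.

The \emph{load} of a set $X$ on $v$ is $|A_v[X]|/|A_v|+|B_v[X]|/|B_v|$ if both terms are positive, and $0$ otherwise. We say that $X$ is \emph{large} for $v$ if $A_v[X]\times B_v[X]$ contains at least $\delta|A_v||B_v|$ unblocked pairs.

\paragraph{The strategy.}
Given a call $\mathbf{LIST}(X,\theta)$, let $w=|X|^4+|Q(X)|$ for the query constructed so far. The adversary uses the first of the following rules that applies.
\begin{enumerate}[label=(R\arabic*)]
\item If $\theta<w$, declare a timeout.
\item If $C[X]$ is empty, return $Q(X)$.
\item If $X$ is not large for any live token, return $Q(X)$ and block all pairs in $A_0[X]\times B_0[X]$. If the total load placed on a token by calls of this kind now exceeds $\Lambda$, pay its debt.
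\item If $|C[X]|\le|C|/2$, return $Q(X)$ and remove $C[X]$ from $C$.
\item Otherwise, declare a timeout and replace $C$ by $C[X]$. Create a token of value $\theta$, whose rectangle lies in $A_v[X]\times B_v[X]$ for a live token $v$ for which $X$ is large.

If $\theta\le\tau_h$, kill the new token at once, as follows. If at least $h$ debts exceed $\tau_h$, pay $\tau_h$. If not, some interval $(\tau_e,\tau_{e-1}]$ with $1\le e\le h$ contains no debt; pay $\tau_e$.
\end{enumerate}

The next lemma supplies the pairs and rectangles that these rules require.

\begin{lma}\label{lma:rectangle}
Suppose the total load placed on a live token $v$ by calls under (R3) is at most $\Lambda$. Then at most half of $A_v\times B_v$ is blocked. Moreover, if $X$ is large for $v$, then $A_v[X]\times B_v[X]$ contains a rectangle with no blocked pair whose sides have sizes at least $2^{-O(h^9)}|A_v|$ and $2^{-O(h^9)}|B_v|$.
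\end{lma}
\begin{proof}
Consider the calls under (R3), made since $v$ was created, that have positive load on $v$. At most $\Lambda^2$ of them have load at least $1/\Lambda$, and each of these newly blocked less than a fraction $\delta$ of the rectangle. A call with load $x<1/\Lambda$ blocks a fraction at most $x^2/4\le x/(4\Lambda)$. Each kind therefore blocks at most a quarter of the rectangle.

Define the degree of a pair $(\alpha,\beta)$ as the number of these calls containing $\alpha$ plus the number containing $\beta$. The average degree in $A_v\times B_v$ is at most $\Lambda$. So $A_v[X]\times B_v[X]$ contains at least $\delta|A_v||B_v|/2$ unblocked pairs of degree at most $2\Lambda/\delta=8h^9$.

As in the usual proof of Hansel's lemma \cite{Hansel}, toss a fair coin for each call, and accordingly delete its tuples either from $A_v[X]$ or from $B_v[X]$. No blocked pair survives, and an unblocked pair of degree $d$ survives with probability $2^{-d}$. Some outcome thus leaves a rectangle with at least $(\delta/2)2^{-8h^9}|A_v||B_v|$ pairs.
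\end{proof}

In (R5) we take this rectangle and delete all existing answers from its sides. A call that overloads a token newly blocks less than a fraction $\delta$ of its rectangle, so unblocked pairs are available for every payment.

\begin{lma}\label{lma:adversary}
For large $n$, the strategy can be followed for $hs$ steps, and it creates at most $12s$ answers.
\end{lma}
\begin{proof}
Say that there is \emph{room} if at most $n/16$ tokens have been created, and the core and the sides of all rectangles have size at least $N/n$. We derive bounds that hold as long as there has been room, and then check that they preserve it.

In a call under (R3), (R4) or (R5), the set $X$ contains a tuple of the core. If $X$ has positive load on $v$, then all ballast of $v$ inside $X$ belongs to $Q(X)$. Lemma \ref{lma:ballast} gives
\begin{equation}\label{eq:load}
\sum_{v\text{ live}}\frac{\theta_v}{h}\cdot(\text{load of $X$ on }v)\le2w.
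\end{equation}
If $X$ is large for $v$, its load is at least $2\sqrt\delta=h^{-3}$, and so
\begin{equation}\label{eq:drop}
\theta\ge w\ge\theta_v/K.
\end{equation}
The values of the tokens other than the root are costs of calls, so they sum to at most $hs$. Answers arise in four ways.

\emph{Ballast.} This amounts to at most $4(hs+s)/h\le8s$ answers.

\emph{Overloaded tokens.} Sum \eqref{eq:load} over all calls under (R3). The values of the overloaded tokens total at most $2hs\cdot h/\Lambda<s$. So the root is never overloaded, and these payments total at most $s$.

\emph{Payments of the first kind in (R5).} Each lowers the total debt by at least $h$ times the amount paid. They total at most $s$.

\emph{Payments of the second kind in (R5).} After such a payment $\tau_e$, every live token has value at least $\tau_{e-1}=hK\tau_e$. By \eqref{eq:drop}, the next token to be created has value at least $h\tau_e$. A token is created between any two such payments, so they total at most $s+\tau_1\le2s$, where $\tau_1$ accounts for the last one.

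This gives at most $12s$ answers. Between calls, all live tokens have value greater than $\tau_h$. So by \eqref{eq:drop} each call under (R4) or (R5) costs at least $\tau_h/K$, and there are at most $hsK/\tau_h=(hK)^{h+1}\le\sqrt{\log n}$ such calls. Each of them at most halves the core and creates at most one token. By Lemma \ref{lma:rectangle}, the core and all sides keep size at least $N2^{-O(h^9\sqrt{\log n})}-O(s\sqrt{\log n})=Nn^{-o(1)}$. Hence there is always room.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}(ii)]
After $hs$ steps, or when the reduction halts if that is sooner, make a final payment of $hs$. Use only tuples that the reduction has not output. This clears all debts and completes the definition of $Q$.

We check that all replies are correct for $Q$. No witness created after a call under (R2), (R3) or (R4) lies inside the set $X$ of that call: either $X$ contains no tuple of the later core, or all its pairs are blocked. So the returned lists are correct. A timeout under (R1) stays correct when witnesses are added. For a timeout under (R5), the set $X$ contains the new token's rectangle and all later cores. Every answer paid during the life of that token therefore lies in $Q(X)$, and so $|X|^4+|Q(X)|>\theta$.

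The query has at least $hs$ answers, and the reduction outputs at most $12s$ of them in its first $hs$ steps. The theorem follows with $i=12s+1$.
\end{proof}

\subsection{Splittable problems}
\label{sec:split}

We use the following formulation of the setting of \cite{BFW}. A problem is \emph{splittable of depth $d$ with listing time $f+tg$} if the input is the root of a binary tree of instances, of depth at most $d$, with these properties:
\begin{itemize}
\item the two children of an internal instance can be computed in $f$ steps, and their answers partition its answers;
\item each leaf has at most one answer;
\item $\alg$ lists the $t(I)$ answers of any instance $I$ of the tree in at most $f+g\,t(I)$ steps.
\end{itemize}
The numbers $f\ge g\ge1$ are known, and an answer can be copied in time $O(g)$.

Here the instances need not shrink. Instead, Algorithm \ref{alg:search} runs $\alg$ on both children at once and charges the cost to the run that ends first, a device familiar from \cite{ES}. It recurses only when both children have many answers. Work is counted as $f$ for each split plus the simulated steps of $\alg$, including those in recursive calls.

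\begin{algorithm}[ht]
$V\gets2f$\;
\While{$\alg$ does not halt on $I$ within $V$ steps}{
  $W\gets0$\;
  \While{$W<V$ and $I$ is not a leaf}{
    Split $I$ into $I_1$ and $I_2$\;
    Run $\alg$ on both in lockstep, until one halts or each has taken $V$ steps\;
    \eIf{one run halts}{
      Report its answers, and let $I$ be the other child\;
    }{
      $\mathbf{SEARCH}(I_1)$, and let $I$ be $I_2$\;
    }
    Add the work of this iteration to $W$\;
  }
  $V\gets V+W$\;
}
Report the answers of $I$\;
\caption{The procedure \textbf{SEARCH}$(I)$.}
\label{alg:search}
\end{algorithm}

Since $\alg$ halts on a leaf within $2f$ steps, the procedure terminates, and it reports each answer once. Call an execution of the inner loop a \emph{phase}. Every phase of a call, except possibly the last, at least doubles $V$. Note also that a timeout on $I$ with limit $V$ implies
\begin{equation}\label{eq:many}
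g\,t(I)>V-f\ge V/2.
\end{equation}

\begin{lma}\label{lma:search}
If $g\,t(I)>f$, then the work of $\mathbf{SEARCH}(I)$ is at most $16g\,t(I)$.
\end{lma}
\begin{proof}
We use induction on the height of $I$; by \eqref{eq:many}, all recursive calls satisfy the hypothesis. If there is no phase, the work is at most $2g\,t(I)$.

Otherwise, let $V$ be the limit in the last phase. The earlier phases cost less than $V$ in all, and the runs that timed out in line 2 cost at most $2V$. Apart from recursion, an iteration costs at most $3V$. A recursive call can occur only in the last iteration of a phase, so apart from recursion the last phase costs at most $4V$. The final run, on an instance $I'$ say, costs at most $V/2+g\,t(I')$. The total is at most $\frac{15}2V+g\,t(I')$, plus the work of at most one recursive call.

If the last phase makes no recursive call, then $V<2g\,t(I)$ by \eqref{eq:many}, and we are done. If it recurses on $I_1$, then $I'=I_2$ and $V<2g\,t(I_2)$. The work is then at most $16g\,t(I_2)+16g\,t(I_1)\le16g\,t(I)$.
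\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
A completed iteration of the inner loop which reported $y$ answers has work $O(f+gy)$. This is clear if one run halted. Otherwise it follows from Lemma \ref{lma:search}, as $V<2gy$ by \eqref{eq:many}.

Consider any moment, and any active call. Let $V^*$ be $2f$ plus the work of its completed iterations. All of its limits so far are at most $V^*$, and they sum to at most $3V^*$. So its work, apart from that of its active recursive call, is $O(V^*)$.

Each completed iteration of an active call, and each active recursive call, has moved one level down the tree. There are therefore at most $d$ of them in all, and the completed iterations reported disjoint sets of answers. If $z$ answers have been reported, the total work is thus $O(df+gz)$. Now apply Lemma \ref{lma:buffer}(b).
\end{proof}

\section{Application to queries and subgraphs}
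\label{sec:appl}

Consider a query $\exists\bar y\,\psi(\bar x,\bar y)$, where $\psi$ is quantifier-free and has at most $k$ variables. The truth of $\psi$ depends only on the database induced by the values of its variables, so \eqref{eq:witness} holds. This remains true if $\psi$ uses negation, or tests on the data carried by the elements. We obtain an exact equivalence.

\begin{cor}\label{cor:equiv}
Let $Q$ be an existential first-order query, such as a union of conjunctive queries or an uncoloured subgraph problem with projections. Suppose that $f(n,m)+t$ is regular and that $f$ is computable in time $O(f)$. For algorithms that succeed with probability $1-n^{-\Omega(1)}$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $Q$ can be listed in time $O(f+t)$;
\item $Q$ can be enumerated with preprocessing time $O(f)$ and constant delay.
\end{enumerate}
If the algorithm in (a) is deterministic, then the one in (b) can be taken to be always correct.
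\end{cor}
\begin{proof}
Clearly (b) implies (a). For the converse, solve instances of bounded size by brute force, apply Theorem \ref{thm:random}(ii) and Lemma \ref{lma:buffer}(b), and note that $n^\epsilon=O(f)$. The last statement follows from Theorem \ref{thm:main}.
\end{proof}

The case $f=n+m$ shows that, for such algorithms, constant delay after linear preprocessing is the same as evaluation in time linear in the input and output. The proof does not require us to know which queries have these properties, a question that is intricate in the presence of self-joins \cite{CSeg} or unions \cite{CK}.

Theorem \ref{thm:main} also applies to bounds that are not linear in $t$. For example, Deep, Zhao, Fan and Koutris \cite{DZFK} list the answers to an acyclic conjunctive query of projection width $w$ in time $O(m+t+mt^{1-1/w})$. From any algorithm with this bound we obtain the first $i\ge\log^{k+2}n$ answers in time $O(i+mi^{1-1/w})$ with high probability, however large $t$ is.

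Finally, a coloured subgraph problem is splittable of depth $O(\log n)$: we repeatedly halve the colour class of a vertex that is not projected away. Theorem \ref{thm:split} therefore removes a logarithmic factor from the result of \cite{BFW}, under the same hypotheses.

\begin{cor}
Let $f(n,m)$ and $g(n,m)$ be nondecreasing and computable in time $O(f+g)$. If a coloured subgraph or subhypergraph problem with projections can be listed deterministically in time $O(f+tg)$, then it can be enumerated deterministically with preprocessing time $O((f+g+n+m)\log n)$ and delay $O(g)$.
\end{cor}

\section{Conclusions and open problems}

For queries with witnesses of bounded size, a randomised reduction turns any output-sensitive listing algorithm into one that produces its answers at the same rate from the start. A deterministic black-box reduction loses a factor of about $\log\log n$, and this loss cannot be avoided.

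The lower bound concerns black-box reductions for arbitrary $k$-witness queries. It remains open whether Corollary \ref{cor:equiv} holds for deterministic algorithms when $Q$ is a conjunctive query, where a reduction could exploit the form of the query. Our adversary also gives each answer many witnesses, so a deterministic reduction with constant overhead may exist for queries without projections.

It would be interesting to close the gap of $\log\log\log n$ in Theorem \ref{thm:det}. Finally, our reductions store the answers they have found, and we do not know whether the memory used can be kept within the preprocessing time.

\end{document}
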